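\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathscr H}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\FF}{\mathscr F}
\newcommand{\TT}{\mathscr T}
\newcommand{\BB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\gr}{\varphi_{\rm g}}
\newcommand{\Ve}{V_{\rm ext}}
\newcommand{\Vi}{V_{\rm int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
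\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\emph{Step #1:}}}

\title{\bf\large Exact Fall-Off of Bound States of Many-Body\\ Relativistic Schr\"odinger Operators with Spin 1/2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The decay of bound states of $N$ relativistic particles with spin $1/2$ is studied in every direction of configuration space. An upper bound by a Finsler distance is proved for arbitrary magnetic fields and statistics. Without magnetic field, the exact exponential rate of the positive ground state is determined for general pair potentials, Coulomb potentials included. This is the relativistic counterpart of the theorem of Agmon and Carmona-Simon. The rate involves the energies of the clusters at imaginary momenta, and can be strictly larger than the one obtained by transcribing Agmon's distance. For fermionic atoms with screened forces and strictly increasing ionization energies, every bound state below the ionization threshold is shown to factorize asymptotically into one-particle orbitals.
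\end{abstract}

\section{Introduction}

In \cite{HIL13} Hiroshima, Ichinose and L\H{o}rinczi obtained a Feynman-Kac formula for the one-particle operator
\[
\sqrt{(\sigma\cdot(p-a))^2+m^2}-m+V,
\]
and deduced that its bound states fall off exponentially when the magnetic field is small compared with $m^2$. Without spin and field the subject goes back to Carmona, Masters and Simon \cite{CMS90}. If $V$ vanishes at infinity, a ground state with binding energy $I$ decays at the exponential rate
\begin{equation}\label{kappa}
\kappa(I)=\begin{cases}\sqrt{2mI-I^2},& I<m,\\ m,& I\geq m.\end{cases}
\end{equation}
The saturation at $m$ is caused by the jumps of the underlying process, see also \cite{KL17}.

For several particles the rate depends on the direction in configuration space. In the non-relativistic theory, following \cite{CT73,DHSV78}, Agmon \cite{Ag82} bounded the eigenfunctions by $e^{-(1-\eps)\rho}$, where $\rho$ is a distance computed from the thresholds. Carmona and Simon \cite{CS81} proved by path integration that the ground state decays no faster. For recent work on non-relativistic lower bounds see \cite{Go26a,Go26b,HT26}. The two bounds meet because of Galilean invariance: the centre of mass of a cluster moves freely, whatever its internal state. With relativistic kinetic energy the centre of mass does not separate. The essential spectrum is known \cite{LSV97}, and so is the fact that bound states of atoms decay exponentially \cite{BHHV22}. However, we know of no determination of the rate for two or more interacting particles.

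In this paper we determine it. We consider
\begin{equation}\label{H}
H=\sum_{j=1}^N\Big(\sqrt{(\sigma_j\cdot(p_j-a_j(x_j)))^2+m_j^2}-m_j\Big)+\sum_{0\leq i<j\leq N}V_{ij}(x_j-x_i),\qquad x_0=0,
\end{equation}
with potentials vanishing at infinity, and eigenvalues below the lowest threshold. The results are the following.
\begin{enumerate}
\item[(1)] For arbitrary magnetic fields and statistics, bound states decay at least at the rate $\rho_0$, the relativistic transcription of Agmon's distance (Theorem \ref{upper}).
\item[(2)] Without magnetic field, the positive ground state satisfies
\[
\gr(x)=e^{-\rho(x)+o(|x|)},\qquad |x|\to\infty,
\]
where $\rho$ is built from the energies of the clusters at imaginary total momenta (Theorem \ref{main}). This is the main result. It holds in the local $L^2$ sense, and pointwise for bounded potentials. In general $\rho\neq\rho_0$ (Proposition \ref{strict}).
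\item[(3)] For atoms and molecules with fixed nuclei $\rho=\rho_0$. If the successive ionization energies satisfy $I_1\leq\dots\leq I_N$, then $\rho(x)=\sum_k\kappa(I_k)|x_k|$ for $|x_1|\geq\dots\geq|x_N|$ (Theorem \ref{atoms}).
\item[(4)] Positivity is not available for excited states or for three or more electrons. For atoms with screened forces and $I_1<\dots<I_N<m$ we nevertheless obtain an asymptotic formula for every bound state, as a product of one-particle orbitals (Theorem \ref{factor}, Corollary \ref{asym}). It shows that (1) is optimal for interacting fermions, for every $N$ (Proposition \ref{example}).
\end{enumerate}
We do not prove a lower bound for three or more fermions with unscreened Coulomb repulsion.

The lower bound in (2) follows a polygonal path, as in \cite{CS81}. The cost of a segment is obtained by subadditivity, in the manner of the Lyapunov norms of \cite{Sz98}. For the upper bound we replace Agmon's quadratic form argument by an induction over cluster decompositions. It reduces the weighted resolvent of a subsystem to its matrix elements along the subspace on which the clusters are rigid, and these are the quantities which enter the lower bound. The factorization in (4) is in the spirit of the non-relativistic asymptotics proposed by Katriel and Davidson \cite{KD80}.

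Section 2 introduces the operator and the distances, and contains the estimates on exponential weights. In Section 3 the cluster energies are constructed from the Feynman-Kac formula. The fall-off theorems are proved in Section 4.

\section{Many-body relativistic Schr\"odinger operator with spin $1/2$}
\subsection{Definitions}

Let $X=\RR^{3N}$ and $\HH=L^2(X;(\CC^2)^{\otimes N})$. We write $p_j=-i\nabla_j$, and $\sigma_j$ for the vector of Pauli matrices acting on the $j$th spin.

\begin{assumption}[\textbf{Masses and vector potentials}]\label{A1}
For $1\leq j\leq N$ we have $m_j>0$ and $a_j\in L^\infty_{\rm loc}(\RR^3;\RR^3)$.
\end{assumption}

Then $D_j=\sigma_j\cdot(p_j-a_j(x_j))$ is essentially self-adjoint on $C_0^\infty$. Put
\[
T_j=\sqrt{D_j^2+m_j^2}-m_j,\qquad T=\sum_{j=1}^NT_j,\qquad \|u\|_\pm=\|(T+1)^{\pm1/2}u\|.
\]
These are the norms of the form domain $\QQ$ of $T$ and of its dual $\QQ^*$. A bounded Lipschitz function $\zeta$ preserves the domain of each $D_j$. By interpolation and duality it acts on $\QQ$ and $\QQ^*$ with norm at most $C(\|\zeta\|_\infty+\|\nabla\zeta\|_\infty)$.

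\begin{assumption}[\textbf{Potentials}]\label{A2}
Each $V_{ij}$ is a locally integrable function on $\RR^3$, with values in the Hermitian matrices acting on the spins of the particles concerned, and $V_{ij}(y)\to0$ as $|y|\to\infty$. The negative parts satisfy $\sum V_{ij}^-\leq\vartheta T+C$ in form sense, with $0<\vartheta<1$.
\end{assumption}

Both assumptions are in force throughout, and \eqref{H} is defined as a form sum. By Kato's inequality and the diamagnetic inequality, Assumption \ref{A2} holds for electrons in a bounded magnetic field and in the potential $-\sum_kZ_k/|y-R_k|$ of nuclei with $Z_k<2/\pi$.

Some of the particles may be identical. Let $\Sy$ be the group of permutations of identical particles, acting on positions and spins. The statistics is a character of $\Sy$, the sign on each fermionic species and $1$ on each bosonic species.

\begin{definition}
By the \emph{scalar case} we mean that all $a_j=0$, all $V_{ij}$ are real-valued, and $\Sy$ is taken to be trivial. The spin is then omitted, so that $H$ acts on $L^2(X)$.
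\end{definition}

A ground state in the scalar case is unique and positive. Hence it is also the ground state of a system of bosons, and the spatial part of the ground state of two electrons.

\subsection{Clusters and distances}

The letters $\alpha,\beta$ denote partitions of $\{0,1,\dots,N\}$ into clusters, and $\beta\leq\alpha$ means that $\beta$ refines $\alpha$. The partition with one cluster is $\amax$, and the others are called \emph{proper}. Given $\alpha$, we write $i\sim j$ if $i$ and $j$ lie in the same cluster. A cluster $C$ not containing $0$ is called \emph{moving}, and $M_C=\sum_{j\in C}m_j$. Define
\begin{gather*}
H_\alpha=T+\sum_{i<j,\ i\sim j}V_{ij},\qquad X_\alpha=\{x\in X\,|\,x_i=x_j\text{ if }i\sim j\},\\
\TT_\alpha(L)=\{x\in X\,|\,|x_i-x_j|\leq L\text{ if }i\sim j\}.
\end{gather*}
A point $y\in X_\alpha$ is given by the positions $y_C$ of the moving clusters. A covector is a family $\xi=(\xi_C)$, with $\xi\cdot y=\sum_C\xi_C\cdot y_C$. Let $\pi_\alpha x\in X_\alpha$ be given by the centres of mass $M_C^{-1}\sum_{j\in C}m_jx_j$.

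Let $\Sy_\alpha\subset\Sy$ be the subgroup preserving each cluster, and $\HH_\alpha\subset\HH$ the subspace on which it acts by the given character. The thresholds are
\[
\Sigma_\alpha=\inf\Spec(H_\alpha|_{\HH_\alpha}),\qquad \Sigma=\min_{\alpha\ \rm proper}\Sigma_\alpha .
\]
We fix $E<\Sigma$ and put $G_\alpha=(H_\alpha|_{\HH_\alpha}-E)^{-1}$ for proper $\alpha$. A \emph{bound state} is an eigenvector $\psi\in\HH_{\amax}$ of $H$ with eigenvalue $E$.

Put $|x|_m=\sum_jm_j|x_j|$. Suppose that for every proper $\alpha$ a norm $\ell_\alpha\leq|\cdot|_m$ on $X_\alpha$ is given. For any $\alpha$ we then define
\begin{equation}\label{dist}
d_\alpha(x,x')=\inf\sum_{k=1}^n\ell_{\beta_k}(z^k-z^{k-1}).
\end{equation}
The infimum is over all polygons $x=z^0,z^1,\dots,z^n=x'$ and all proper $\beta_k\leq\alpha$ such that $z^{k-1},z^k\in X_{\beta_k}$. For $\beta\leq\alpha$ we have
\[
c|x-x'|\leq d_\alpha(x,x')\leq d_\beta(x,x')\leq|x-x'|_m .
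\]
The \emph{rate function} of the family $(\ell_\alpha)$ is $d_{\amax}(0,\cdot)$. It is homogeneous of degree one.

Two families of norms will be used. Let $\Psi_M(k)=M-\sqrt{M^2-k^2}$ for $0\leq k\leq M$, and $\Psi_M(k)=\infty$ for $k>M$. The first family is
\begin{equation}\label{l0}
\ell^0_\alpha(y)=\sup\Big\{\xi\cdot y\ \Big|\ \Sigma_\alpha-\sum_C\Psi_{M_C}(|\xi_C|)\geq E\Big\},
\end{equation}
and its rate function is denoted by $\rho_0$. Replacing $\Psi_M(k)$ by $k^2/2M$ gives Agmon's distance. The second family is constructed in Section 3.

\subsection{Exponential weights}

In this subsection $0<\theta<1$, and $F$ is a bounded real Lipschitz function on $X$ with
\begin{equation}\label{grad}
|\nabla_jF|\leq k_j\leq\theta m_j,\qquad 1\leq j\leq N.
\end{equation}
Constants may depend on $\theta$ but not otherwise on $F$. We regard $T_F=e^FTe^{-F}$ as a form on $\QQ$, and put
\[
T^k=\sum_j\Big(\sqrt{D_j^2+m_j^2-k_j^2}-m_j\Big).
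\]
Part (1) of the next lemma is an instance of the known inequality $\re\sqrt A\geq\sqrt{\re A}$ for accretive operators. Estimates of the type (2) appear in \cite{MS09}.

\begin{lemma}\label{weights}
For $u,v\in\QQ$ and bounded Lipschitz $\zeta$ we have
\begin{enumerate}
\item[(1)] $\re(u,T_Fu)\geq(u,T^ku)\geq(u,Tu)-\sum_j\Psi_{m_j}(k_j)\|u\|^2$,
\item[(2)] $|(u,[T_F,\zeta]v)|\leq C\|\nabla\zeta\|_\infty\|u\|_+\|v\|_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat one term $T_j$ and drop the index. Put $\omega=\sqrt{m^2+s^2}$ and
\[
D_F=e^FDe^{-F}=D+i\sigma\cdot\nabla F,\qquad R=(D_F+i\omega)^{-1}(D_F-i\omega)^{-1}.
\]
Then $\|(D_F\pm i\omega)^{-1}\|\leq((1-\theta)\omega)^{-1}$. The spectral theorem gives, in form sense,
\begin{equation}\label{root}
e^F\sqrt{D^2+m^2}\,e^{-F}=\frac2\pi\int_0^\infty(1-s^2R)\,ds .
\end{equation}
Let $B=D^2+\omega^2-k^2$ and $w=Ru$. Then
\[
\re(w,u)=\|Dw\|^2+\omega^2\|w\|^2-\||\nabla F|w\|^2\geq\|B^{1/2}w\|^2 .
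\]
Since also $\re(w,u)\leq\|B^{1/2}w\|\|B^{-1/2}u\|$, we get $\re(u,Ru)\leq(u,B^{-1}u)$. With \eqref{root} this is the first inequality in (1). The second holds because $\sqrt{t+m^2}-\sqrt{t+m^2-k^2}$ is non-increasing in $t\geq0$.

For (2) we use
\[
[R,\zeta]=-D_FR\,[D,\zeta]\,R-R\,[D,\zeta]\,D_FR .
\]
We have $\|R\|\leq C\omega^{-2}$. Moreover, $\|D_FRv\|$ is at most $C\omega^{-1}\|v\|$, and at most $C\omega^{-2}\|(|D|+1)v\|$. By interpolation it is at most $C\omega^{-3/2}\|v\|_+$. The same holds for the adjoint, which corresponds to $-F$. As $s^2\omega^{-7/2}$ is integrable, (2) follows from \eqref{root}.
\end{proof}

\begin{corollary}\label{CT}
\begin{enumerate}
\item[(1)] If $u$ is in the form domain of $H_\alpha$ and $f=(H_\alpha-E)u\in\QQ^*$, then
\begin{equation}\label{garding}
\|e^Fu\|_+\leq C\|e^Ff\|_-+C\|e^Fu\|.
\end{equation}
\item[(2)] Let $\alpha$ be proper and $F$ be $\Sy_\alpha$-invariant. If $H_\alpha-T+T^k\geq E+\delta$ on $\HH_\alpha$ with $\delta>0$, then $\|e^FG_\alpha e^{-F}\|\leq1/\delta$.
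\item[(3)] Let $\alpha$ be proper and $y,y'\in X_\alpha$. Let $\Lambda,\Lambda'\subset X$ be $\Sy_\alpha$-invariant sets which $\pi_\alpha$ maps into the balls of radius $r$ about $y$ and $y'$, respectively. Then
\[
\|1_\Lambda G_\alpha1_{\Lambda'}\|\leq C_{\theta,r}\,e^{-\theta\ell^0_\alpha(y-y')}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), test the equation $(H_\alpha-E)u=f$ with $e^{2F}u$, take real parts, and use Lemma \ref{weights}(1) and Assumption \ref{A2}.

For (3), take $\xi$ as in \eqref{l0} and let $F$ be a truncation of $\theta\,\xi\cdot\pi_\alpha x$ at a high level. Then \eqref{grad} holds with $k_j=\theta m_j|\xi_C|/M_C$ for $j\in C$, and $k_j=0$ in the cluster of $0$. By convexity
\[
\sum_{j\in C}\Psi_{m_j}(k_j)=\Psi_{M_C}(\theta|\xi_C|)\leq\theta\,\Psi_{M_C}(|\xi_C|).
\]
Hence (2) applies with $\delta=(1-\theta)(\Sigma_\alpha-E)$. It remains to optimize over $\xi$.
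\end{proof}

\section{Feynman-Kac representation and cluster energies}
\subsection{Lower estimates on the semigroup}

Throughout Section 3 we are in the scalar case. Let $Y_t=(Y^1_t,\dots,Y^N_t)$ consist of independent subordinate Brownian motions, starting from $0$, with generators $-T_j$. For mass $m$ the transition density is
\[
p_t(z)=2\Big(\frac m{2\pi}\Big)^2\frac{te^{mt}}{t^2+|z|^2}K_2\big(m\sqrt{t^2+|z|^2}\big).
\]
It is positive and continuous, $p_t(z)\leq C|z|^{-4}$ for $t\leq2$, and $|z|^{-1}\log p_1(z)\to-m$ as $|z|\to\infty$. Also $\EE[e^{\xi\cdot Y^j_t}]=e^{t\Psi_{m_j}(|\xi|)}$. With $V_\alpha=H_\alpha-T$, the Feynman-Kac formula reads
\begin{equation}\label{FK}
(f,e^{-tH_\alpha}g)=\int_Xdx\,\EE\Big[\overline{f(x)}\,g(x+Y_t)\,e^{-\int_0^tV_\alpha(x+Y_s)ds}\Big].
\end{equation}
See \cite{CMS90,HIL13}; the proof, by the Trotter formula and monotone convergence, does not depend on $N$. In particular, $e^{-tH_\alpha}$ has an almost everywhere positive kernel. It commutes with the translations along $X_\alpha$.

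Let $Q_x$ be the product of the open unit balls about $x_1,\dots,x_N$, and $\chi_x$ its indicator function. By the Dynkin-Hunt formula, the density of $Y^j_s$ killed on leaving the ball of radius $R_1$ about $0$ is at least $p_s(z-z')-C(R_1-1)^{-4}$ for $|z|,|z'|<1$ and $s\in[1,2]$. We fix $R_1$ so that this has a positive lower bound for every $j$. We also fix $R_0$ so that $|V_{ij}(y)|\leq1$ for $|y|\geq R_0$.

A point $z\in X$ is called \emph{$\alpha$-regular} if $|z_i-z_j|\geq R_0+2R_1$ whenever $i\sim j$ and $i\neq j$. It is \emph{regular} if it is $\amax$-regular.

\begin{lemma}\label{kernel}
There is $c_0>0$ such that the following hold for every $\alpha$.
\begin{enumerate}
\item[(1)] If $z$ is $\alpha$-regular and $s\in[1,2]$, the kernel of $e^{-s(H_\alpha-E)}$ is at least $c_0$ on $Q_z\times Q_z$.
\item[(2)] For $\eps>0$ and all $x,x'\in X$ we have $(\chi_x,e^{-(H_\alpha-E)}\chi_{x'})\geq c_\eps e^{-(1+\eps)|x-x'|_m}$.
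\end{enumerate}
\end{lemma}

\begin{proof}
For (1), keep in \eqref{FK} only the paths on which each particle $j$ stays within distance $R_1$ of $z_j$. The potential is uniformly bounded along them.

For (2), restrict the expectation to the event $Y_1\in x'-x+\frac12Q_0$, and the starting point to $x+\frac12Q_0$. For a fixed path apply Jensen's inequality to the integral over the starting point. Since $\sum V_{ij}^+$ is uniformly locally integrable on $X$, we obtain the lower bound $c\,\mathbb P(Y_1\in x'-x+\frac12Q_0)$. The asymptotics of $p_1$ completes the proof.
\end{proof}

\subsection{Cluster energies at imaginary momenta}

Fix a regular point $o$ and a proper partition $\alpha$. Note that $o+y$ is $\alpha$-regular for all $y\in X_\alpha$. Define
\begin{equation}\label{energy}
\cE_\alpha(\xi)=-\lim_{t\to\infty}\frac1t\log\int_{X_\alpha}e^{\xi\cdot y}\,(\chi_o,e^{-tH_\alpha}\chi_{o+y})\,dy .
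\end{equation}
For $\xi=iP$ the integral is a diagonal matrix element of the semigroup of $H_\alpha$ at fixed cluster momenta $P$. Thus $\cE_\alpha$ is the ground state energy at imaginary momenta. The integral factorizes over the clusters, so $\cE_\alpha$ is a sum of one term for each cluster. By Lemma \ref{kernel} it does not depend on $o$. Our second family of norms is
\begin{equation}\label{l}
\ell_\alpha(y)=\sup\{\xi\cdot y\,|\,\cE_\alpha(\xi)\geq E\},
\end{equation}
and its rate function is denoted by $\rho$. For $y\in X_\alpha$ we write
\[
Z(t,y)=(\chi_o,e^{-t(H_\alpha-E)}\chi_{o+y}),\qquad \Gamma_\alpha(y)=(\chi_o,G_\alpha\chi_{o+y})=\int_0^\infty Z(t,y)\,dt .
\]

\begin{proposition}[\textbf{Cluster energy}]\label{cluster}
The limit \eqref{energy} exists in $[-\infty,\infty)$, and $\ell_\alpha$ is a norm with $\ell^0_\alpha\leq\ell_\alpha\leq|\cdot|_m$. Moreover:
\begin{enumerate}
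\item[(1)] $\Gamma_\alpha(y)\leq C_\theta e^{-\theta\ell_\alpha(y)}$ for every $\theta<1$, and $-r^{-1}\log\Gamma_\alpha(ry)\to\ell_\alpha(y)$ as $r\to\infty$.
\item[(2)] For $w\in X_\alpha$ and $\eta>0$ there are $s>0$, $t\geq0$ such that $c_0Z(t,sw)>e^{-s(\ell_\alpha(w)+\eta)}$.
\item[(3)] If every moving cluster is a single particle, then $\cE_\alpha(\xi)=\Sigma_\alpha-\sum_j\Psi_{m_j}(|\xi_j|)$, and so $\ell_\alpha=\ell^0_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{kernel}(1) and translation invariance give
\begin{equation}\label{super}
Z(t+s+t',y+y')\geq c_0Z(t,y)Z(t',y'),\qquad s\in[1,2].
\end{equation}
The function $\int_{X_\alpha}\chi_{o+y}(x)\chi_{o+y}(x')dy$ is bounded, and vanishes unless $x,x'$ lie in a common $Q_{o+y}$. Hence the kernel of $e^{-(H_\alpha-E)}$ is at least $c_1>0$ times this function. It follows that
\[
M_\xi(t)=c_1\int_{X_\alpha}e^{\xi\cdot y}Z(t-1,y)\,dy,\qquad t\geq1,
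\]
satisfies $M_\xi(t+t')\geq M_\xi(t)M_\xi(t')$. It has a positive lower bound on $[2,3]$. By Fekete's lemma the limit \eqref{energy} exists, and
\begin{equation}\label{fekete}
E-\cE_\alpha(\xi)=\sup_{t\geq1}t^{-1}\log M_\xi(t).
\end{equation}

Next put $g(y)=-\log(c_0\sup_{t\geq0}Z(t,y))$. This function is even, bounded below, and subadditive by \eqref{super}. Lemma \ref{kernel}(2) gives $g(y)\leq C_\eps+(1+\eps)|y|_m$. Therefore
\[
\lambda(y)=\lim_{r\to\infty}g(ry)/r=\inf_{r>0}g(ry)/r
\]
is a seminorm with $\lambda\leq|\cdot|_m$, and (2) holds with $\lambda$ in place of $\ell_\alpha$. We have
\begin{equation}\label{Zbound}
Z(t,y)\leq C\min\{e^{-\lambda(y)},e^{-t(\Sigma_\alpha-E)}\},
\end{equation}
whence $\Gamma_\alpha\leq C_\theta e^{-\theta\lambda}$. Integrating \eqref{super} over $s$, with $t'=0$ and $y'=0$, gives $\Gamma_\alpha\geq ce^{-g}$. Thus (1) also holds for $\lambda$. Corollary \ref{CT}(3) now shows that $\lambda\geq\ell^0_\alpha$, so $\lambda$ is a norm.

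We show that $\lambda=\ell_\alpha$. Suppose that $\xi\cdot y\leq\lambda(y)$ for all $y$. For $0<\theta<1$ the function $M_{\theta\xi}$ is bounded by \eqref{Zbound}, so that $\cE_\alpha(\theta\xi)\geq E$. Since $\lambda$ is the supremum of such $\xi$, we get $\lambda\leq\ell_\alpha$. Conversely, let $\cE_\alpha(\xi)\geq E$. Then $M_\xi\leq1$ by \eqref{fekete}. By \eqref{super} and Lemma \ref{kernel}(2) we have $Z(t+2,y')\geq cZ(t,y)$ for $|y'-y|\leq1$. Hence $Z(t,y)\leq Ce^{-\xi\cdot y}$ for all $t$ and $y$, and so $\xi\cdot y\leq\lambda(y)$.

In the situation of (3), a moving particle contributes the factor $c(\xi_j)e^{t\Psi_{m_j}(|\xi_j|)}$ to the integral in \eqref{energy}. The cluster of $0$ contributes $(\chi,e^{-th}\chi)$, where $h$ is its Hamiltonian and $\chi$ an indicator function. Since $e^{-h}\chi>0$, the functions dominated by a multiple of $e^{-h}\chi$ are dense. Therefore $-t^{-1}\log(\chi,e^{-th}\chi)\to\inf\Spec(h)=\Sigma_\alpha$.
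\end{proof}

\section{Fall-off of bound states}
\subsection{Upper estimates on bound states}

We return to the general case. Given a family of norms as in \eqref{dist}, let $\FF_\alpha(\theta)$ be the set of bounded real $\Sy_\alpha$-invariant functions $F$ such that
\[
|F(x)-F(x')|\leq\theta\,d_\alpha(x,x').
\]
These functions satisfy $|\nabla_jF|\leq\theta m_j$, and $\FF_\alpha(\theta)\subset\FF_\beta(\theta)$ for $\beta\leq\alpha$. A proper partition $\alpha$ is called \emph{good} if
\[
\sup_{F\in\FF_\alpha(\theta)}\|e^FG_\alpha e^{-F}\|<\infty\qquad\text{for every }0<\theta<1.
\]
In this case the operators $e^FG_\alpha e^{-F}$ are uniformly bounded from $L^2$ to $\QQ$, by \eqref{garding}. Taking adjoints, they are also uniformly bounded from $\QQ^*$ to $L^2$.

\begin{lemma}\label{tubes}
Let $\alpha$ be any partition, $\BB$ a set of good partitions $\beta<\alpha$, and $0<\theta<1$. Then there are $L,C$ such that
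\[
\|e^Fu\|_+\leq C\|e^Ff\|_-+C\sum_{\beta\leq\alpha,\ \beta\notin\BB}\|1_{\TT_\beta(L)}e^Fu\|.
\]
Here $u\in\HH_\alpha$ is any vector in the form domain of $H_\alpha$ with $f=(H_\alpha-E)u\in\QQ^*$, and $F$ is any bounded function with $|\nabla_jF|\leq\theta m_j$ which belongs to $\FF_\beta(\theta)$ for all $\beta\in\BB$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, $0\leq\zeta\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$ put $\zeta_{ij}=\zeta(|x_i-x_j|/R)$, and expand
\[
1=\prod_{i<j,\ i\sim j}\big(\zeta_{ij}+(1-\zeta_{ij})\big),
\]
where $\sim$ refers to $\alpha$. Each term determines a graph on $\{0,\dots,N\}$, whose edges are the pairs at which $\zeta_{ij}$ was chosen. Let $\eta_\beta$ be the sum of the terms whose graph has the clusters of $\beta$ as its connected components.

Then $\sum_{\beta\leq\alpha}\eta_\beta=1$, $0\leq\eta_\beta\leq1$ and $|\nabla\eta_\beta|\leq C/R$. The function $\eta_\beta$ is $\Sy_\beta$-invariant and supported in $\TT_\beta(2NR)$. On its support every pair occurring in $U_\beta=H_\alpha-H_\beta$ is at distance at least $R$. Hence $\|U_\beta\eta_\beta\|_\infty\to0$ as $R\to\infty$.

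Multiplication by $\eta_\beta$ maps the form domains of $H_\alpha$ and $H_\beta$ into each other. For $\beta\in\BB$ we therefore have
\[
\eta_\beta u=G_\beta\big(\eta_\beta f+[T,\eta_\beta]u-U_\beta\eta_\beta u\big).
\]
As $\beta$ is good, Lemma \ref{weights}(2) gives
\[
\|e^F\eta_\beta u\|\leq C\|e^Ff\|_-+o(1)\|e^Fu\|_+,\qquad R\to\infty,
\]
uniformly in $F$ and $u$. Insert $\|e^Fu\|\leq\sum_\beta\|e^F\eta_\beta u\|$ in \eqref{garding}, and fix $R$ so large that the terms with $o(1)$ are absorbed by the left hand side.
\end{proof}

\begin{theorem}[\textbf{Upper bound: arbitrary magnetic field and statistics}]\label{upper}
Every bound state satisfies $e^{\theta\rho_0}\psi\in\QQ$ for all $\theta<1$.
\end{theorem}

\begin{proof}
We use the norms $\ell^0_\alpha$, and show by induction that every proper $\alpha$ is good. Suppose that all $\beta<\alpha$ are good; for the finest partition this is an empty condition. Let $F\in\FF_\alpha(\theta)$ and $S=e^FG_\alpha e^{-F}$. Apply Lemma \ref{tubes} with $\BB=\{\beta<\alpha\}$, and put $J=1_{\TT_\alpha(L)}$. We get
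\begin{equation}\label{SJ}
\|Sg\|\leq C\|g\|+C\|JSg\|.
\end{equation}
The same holds for $S^*$, which corresponds to $-F$. Using both inequalities,
\begin{equation}\label{twice}
\|S\|\leq C+C\|S^*J^*\|\leq C'+C'\|JSJ^*\|.
\end{equation}
Divide $\TT_\alpha(L)$ into the bounded cells
\[
\Lambda_y=\{x\in\TT_\alpha(L)\,|\,(\pi_\alpha x)_C-y_C\in[0,1)^3\text{ for all }C\},
\]
where $y$ runs over the integer points of $X_\alpha$. On $\Lambda_y$ we have $|F-F(y)|\leq C$, while $|F(y)-F(y')|\leq\theta\ell^0_\alpha(y-y')$. Corollary \ref{CT}(3), with some $\theta'\in(\theta,1)$, yields
\[
\|1_{\Lambda_y}S1_{\Lambda_{y'}}\|\leq Ce^{-(\theta'-\theta)\ell^0_\alpha(y-y')}.
\]
By the Schur test $\|JSJ^*\|$ is bounded uniformly in $F$. Hence $\alpha$ is good.

Finally apply Lemma \ref{tubes} to $\amax$, $u=\psi$ and $F=\theta(\rho_0\wedge n)$. The set $\TT_{\amax}(L)$ is bounded, so $\|e^F\psi\|_+$ is bounded uniformly in $n$. Let $n\to\infty$.
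\end{proof}

Multiplication by the indicator function of a bounded set is compact from $\QQ$ to $L^2$, because the domain of $\sigma\cdot(p-a_j)$ is contained in $H^1_{\rm loc}$. Hence Lemma \ref{tubes} with $F=0$ also shows that the spectrum of $H$ on $\HH_{\amax}$ is discrete below $\Sigma$.

\subsection{Decay of ground states: the exact rate}

Coulomb potentials are not of relativistic Kato class, and their eigenfunctions need not be bounded. For this reason the main theorem is stated for local $L^2$ norms.

\begin{theorem}[\textbf{Exact fall-off}]\label{main}
In the scalar case every bound state satisfies $e^{\theta\rho}\psi\in\QQ$ for all $\theta<1$. If $E=\inf\Spec(H)<\Sigma$ and $\gr>0$ is the ground state, then
\begin{equation}\label{exact}
\lim_{|x|\to\infty}\frac{-\log\|\chi_x\gr\|}{\rho(x)}=1 .
\end{equation}
If the potentials are bounded, \eqref{exact} also holds with $\gr(x)$ in place of $\|\chi_x\gr\|$.
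\end{theorem}

\begin{proof}
The proof has five steps.

\step1 The upper bound.

We repeat the induction in Theorem \ref{upper} for the norms $\ell_\alpha$. Now only the matrix elements $\Gamma_\alpha$ are under control, so a different operator $J$ is needed. Define the bounded map $J:L^2(X)\to\ell^2$ by
\[
Jv=\big((\chi_{o+y},v)\big)_y,
\]
with $y$ running over the integer points of $X_\alpha$. Let $L$, $\Lambda_y$ and $S$ be as before. Put $h=e^{-(H_\alpha-E)}\chi_o$, which is positive almost everywhere, and $p=6N/(3N-1)>2$. For every $\eta>0$,
\begin{equation}\label{nash}
\|v\|_{L^2(\Lambda_0)}\leq\eta\|v\|_{L^p(\Lambda_0)}+C_\eta\int_{\Lambda_0}h|v| .
\end{equation}
Indeed, the set $\Lambda_0\cap\{h\leq\delta\}$ has small measure for small $\delta$, and there we use H\"older's inequality. On the rest of $\Lambda_0$ we interpolate between $L^1$ and $L^p$.

Let $g\geq0$ and $u=G_\alpha e^{-F}g$. Then $0\leq e^{-(H_\alpha-E)}u\leq u$, and hence
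\[
(h(\cdot-y),u)\leq(\chi_{o+y},u).
\]
The oscillation of $F$ on $\Lambda_y\cup Q_{o+y}$ is uniformly bounded. The Sobolev inequality for $H^{1/2}$ on balls gives $\sum_y\|v\|_{L^p(\Lambda_y)}^2\leq C\|v\|_+^2$. Summing the squares of the translates of \eqref{nash} for $v=e^Fu=Sg$, we find
\[
\|1_{\TT_\alpha(L)}Sg\|\leq C\eta\|Sg\|_++C_\eta\|JSg\|.
\]
For small $\eta$, Lemma \ref{tubes} now gives \eqref{SJ} with the new $J$, for all $g\geq0$. Since $S$, $J$ and their adjoints preserve positivity, \eqref{twice} follows. The matrix elements of $JSJ^*$ are at most $Ce^{\theta\ell_\alpha(y-y')}\Gamma_\alpha(y-y')$. By Proposition \ref{cluster}(1) and the Schur test, $\alpha$ is good. We conclude as in Theorem \ref{upper}.

\step2 Two inequalities for $q(z)=(\chi_z,\gr)$.

Let $z$ be regular. Lemma \ref{kernel}(1) gives $\gr=e^{-(H-E)}\gr\geq c_0q(z)\chi_z$. Thus for all $z'\in X$ and $t\geq0$,
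\begin{equation}\label{chain}
q(z')\geq c_0(\chi_{z'},e^{-t(H-E)}\chi_z)\,q(z).
\end{equation}
In particular, by Lemma \ref{kernel}(2),
\begin{equation}\label{jump}
q(z')\geq e^{-C(1+|z-z'|)}q(z).
\end{equation}

\step3 The cost of a segment.

Let $\alpha$ be proper and $z,w\in X_\alpha$. Suppose that the segment $z+[0,1]w$ meets none of the subspaces $\{x_i=x_j\}$ with $i\not\sim j$. We claim that for $\eta>0$ and all large $r$,
\begin{equation}\label{segment}
q(o+r(z+w))\geq e^{-r(\ell_\alpha(w)+2\eta)}\,q(o+rz).
\end{equation}
Take $s,t$ from Proposition \ref{cluster}(2). At a point $y$ of the dilated segment $rz+[0,r]w$, distinct clusters are at distance at least $cr$. So $o+y$ is regular for large $r$.

In the formula \eqref{FK} for $(\chi_{o+y},e^{-t(H-E)}\chi_{o+y+sw})$ keep only the paths with $\sup_{\tau\leq t}|Y_\tau|\leq\sqrt r$. Along them $H-H_\alpha$ tends to zero uniformly as $r\to\infty$. By the translation invariance of $H_\alpha$ and monotone convergence, the resulting lower bound tends to $Z(t,sw)$, uniformly in $y$. Hence for large $r$, \eqref{chain} gives
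\[
q(o+y+sw)\geq e^{-s(\ell_\alpha(w)+\eta)}q(o+y).
\]
Applying this $\lfloor r/s\rfloor$ times, and \eqref{jump} once, proves \eqref{segment}.

\step4 The lower bound.

Fix $|x|=1$ and $\eps>0$. Choose a polygon from $0$ to $x$ as in \eqref{dist}, with $n$ segments and length at most $\rho(x)+\eps$. A subspace $\{x_i=x_j\}$, with $i,j$ in different clusters of $\beta_k$, has codimension three in $X_{\beta_k}$. So a translation within $X_{\beta_k}$ by at most $\eps/n$ makes the $k$th segment satisfy the hypothesis of Step 3.

Start from $q(o)>0$. Use \eqref{segment} with $\eta=\eps/n$ along the translated segments, and \eqref{jump} across the gaps between them. For large $r$ we obtain
\[
q(x')\geq e^{-r(\rho(x)+C\eps)}\qquad\text{whenever }|x'-rx|\leq\eps r,
\]
with $C$ independent of $x$ and $\eps$. Finitely many balls of radius $\eps$ cover the unit sphere, $\rho$ is Lipschitz, and $q(x')\leq C\|\chi_{x'}\gr\|$. Together with Step 1 this proves \eqref{exact}.

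\step5 Bounded potentials.

In this case \eqref{FK} shows that $\gr(x)$ is comparable with $\EE[\gr(x+Y_1)]$. The latter is at least $cq(x)$. It is at most $C_\theta e^{-\theta\rho(x)}$ by Step 1, because the density of $Y_1$ is $O(e^{-\theta'|z|_m})$ for all $\theta'<1$, and $|\rho(x+z)-\rho(x)|\leq|z|_m$.
\end{proof}

We always have $\rho\geq\rho_0$. In contrast with \cite{CS81}, equality can fail. The hypotheses of the next proposition describe a bound cluster trapped in a shallow external well.

\begin{proposition}\label{strict}
In the scalar case let $N\geq2$, $\alpha=\{\{0\},\{1,\dots,N\}\}$ and $M=\sum_jm_j$. Suppose that $\Sigma_\alpha<\Sigma_\beta$ for every other proper $\beta$, and that $\Sigma_\alpha-E<M$. Then $\rho>\rho_0$ on $X_\alpha\setminus\{0\}$.
\end{proposition}

\begin{proof}
Define $b_0\in(0,M)$ by $\Psi_M(b_0)=\Sigma_\alpha-E$. Then $\rho_0(y,\dots,y)\leq b_0|y|$. For $k_j=m_jb/M$ with $0<b<M$ we have
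\[
T^k=T-\Psi_M(b)+\sum_jg_j(|p_j|),
\]
where $g_j$ is bounded and strictly increasing, with $g_j(0)=0$. We claim that
\begin{equation}\label{gain}
\inf\Spec\Big(H_\alpha+\sum_jg_j(|p_j|)\Big)>\Sigma_\alpha .
\end{equation}
Otherwise there are unit vectors $u_n$ with $(u_n,H_\alpha u_n)\to\Sigma_\alpha$ and $(u_n,g_j(|p_j|)u_n)\to0$. Let $u_n'$ be the part of $u_n$ with momenta $|p|\leq\eta$, and $u_n''=u_n-u_n'$. Then $\|u_n''\|\to0$ for fixed $\eta$.

Put $W=\sum V_{ij}^-$. Each $V_{ij}$ is the sum of an integrable function and an arbitrarily small bounded one. So Bernstein's inequality gives $(u_n',Wu_n')\leq\delta(\eta)$, where $\delta(\eta)\to0$ as $\eta\to0$. By Assumption \ref{A2},
\[
(u_n,Wu_n)\leq\frac{(u_n'',Wu_n'')}{\vartheta}+\frac{\delta(\eta)}{1-\vartheta}\leq(u_n,Tu_n)+C\|u_n''\|^2+\frac{\delta(\eta)}{1-\vartheta}.
\]
It follows that $\Sigma_\alpha\geq0$. This is impossible, since the finest partition has threshold $0$.

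By \eqref{gain} at $b=b_0$ and continuity in $b$, there are $b>b_0$ and $\delta>0$ such that $H_\beta-T+T^k\geq E+\delta$ for all proper $\beta$. Let $F(x)=bM^{-1}e\cdot\sum_jm_jx_j$ with $|e|=1$. Corollary \ref{CT}(2), applied to truncations of $F$, and Proposition \ref{cluster}(1) give $\ell_\beta\geq F$ on each $X_\beta$. Hence $\rho\geq F$, and $\rho(y,\dots,y)\geq b|y|$.
\end{proof}

\subsection{Decay of bound states: the case of atoms and molecules}

By an \emph{atom} we mean a system with $m_j=m$, $a_j=a$, $V_{0j}=\Ve$, and $V_{ij}=\Vi$ for $i\geq1$, where $\Vi\geq0$ is scalar and even. Several fixed nuclei are allowed. The particles are either identical fermions or identical bosons, or we are in the scalar case.

For $n<N$ let $E_n$ be the bottom of the spectrum of the ion with $n$ such particles, with $E_0=0$. Put $E_N=E$, and define
\[
I_k=E_{N-k}-E_{N-k+1},\qquad \kappa_k=\kappa(I_k),\qquad 1\leq k\leq N,
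\]
with $\kappa$ from \eqref{kappa}. Let $r_1(x)\geq\dots\geq r_N(x)$ be the numbers $|x_1|,\dots,|x_N|$ in decreasing order. The next theorem is the relativistic form of the formula for atoms in \cite{CS81}.

\begin{theorem}[\textbf{Atoms and molecules}]\label{atoms}
For an atom in the scalar case $\rho=\rho_0$. For any atom with $0<I_1\leq\dots\leq I_N$ we have
\begin{equation}\label{explicit}
\rho_0(x)\geq\sum_{k=1}^N\kappa_kr_k(x),
\end{equation}
with equality in the scalar case.
\end{theorem}

\begin{proof}
Let $S$ be the set of particles in the cluster of $0$ of a proper partition $\alpha$, and $n=|S|$. Then $\Sigma_\alpha\geq E_n$. By convexity $\Psi_{M_C}(|\sum_{j\in C}\xi_j|)\leq\sum_{j\in C}\Psi_m(|\xi_j|)$. Hence for $y\in X_\alpha$,
\begin{equation}\label{single}
\ell^0_\alpha(y)\geq\sup\Big\{\sum_{j\notin S}\xi_j\cdot y_j\ \Big|\ \sum_{j\notin S}\Psi_m(|\xi_j|)\leq E_n-E\Big\}.
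\end{equation}
Let $\alpha'$ be obtained by breaking the moving clusters into single particles. In the scalar case the right hand side of \eqref{single} is $\ell_{\alpha'}(y)$, by Proposition \ref{cluster}(3). Since $X_\alpha\subset X_{\alpha'}$, we get $\rho\leq\rho_0$.

Let $0\leq b_1\leq\dots\leq b_N\leq m$ and
\[
F_b(x)=\sum_kb_kr_k(x)=\min_\tau\sum_jb_{\tau(j)}|x_j|,
\]
the minimum being over all permutations. For $z\in X_\alpha$ it is attained at some $\tau$ which maps the complement of $S$ onto $\{1,\dots,N-n\}$. So $F_b(y)-F_b(z)\leq\sum_{j\notin S}b_{\tau(j)}|y_j-z_j|$ for $y\in X_\alpha$. By \eqref{single},
\begin{equation}\label{calib}
\sum_{k\leq N-n}\Psi_m(b_k)\leq E_n-E\quad\Longrightarrow\quad|F_b(y)-F_b(z)|\leq\ell^0_\alpha(y-z)\ \text{ on }X_\alpha .
\end{equation}
As $\Psi_m(\kappa_k)\leq I_k$, the choice $b_k=\kappa_k$ gives \eqref{explicit}.

For the converse inequality in the scalar case, let $|x_1|\geq\dots\geq|x_N|>0$. A particle with $I_k<m$ is moved from $0$ to $x_k$ with speed $u_k=\Psi_m'(\kappa_k)$, so that it arrives at time $0$. The travel times $|x_k|/u_k$ are non-increasing in $k$.

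While exactly the first $k$ particles move, the velocity is the gradient of the convex function $\sum_{j\leq k}\Psi_m(|\xi_j|)$ at $\xi_j=\kappa_jx_j/|x_j|$. At this point the function equals $E_{N-k}-E$, so the supremum in \eqref{single} is attained there. This part of the path therefore has length $\sum_{I_k<m}\kappa_k|x_k|$. A last segment carries the remaining particles, and has length at most $\sum_{I_k\geq m}m|x_k|$.
\end{proof}

For two particles $E\geq2E_1$, so that $I_1\leq I_2$ always holds. Thus the ground state of a bound two-electron atom or molecule without magnetic field, with Coulomb forces and $Z_k<2/\pi$, has the exact rate
\[
\kappa(I_1)\max\{|x_1|,|x_2|\}+\kappa(I_2)\min\{|x_1|,|x_2|\}.
\]

\subsection{Decay of bound states: the case of screened forces}

Finally we treat bound states which need not be positive.

\begin{assumption}[\textbf{Screened atom}]\label{A3}
The system is an atom of identical fermions or bosons. For some $\mu>0$ the potentials $e^{\mu|y|}|\Ve(y)|$ and $e^{\mu|y|}\Vi(y)$ are form bounded with respect to $T$. Moreover, $0<I_1<\dots<I_N<m$.
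\end{assumption}

The condition on the potentials holds for Yukawa forces in a bounded magnetic field. By the observation after Theorem \ref{upper}, each $E_n$ with $1\leq n<N$ is an isolated eigenvalue of finite multiplicity. Let $(\psi^{(n)}_\nu)_\nu$ be an orthonormal basis of its eigenspace. For $n=0$ and $n=N$ we take the single vectors $1$ and $\psi$. The \emph{Dyson orbitals} are the $\CC^2$-valued functions
\[
\phi^{(k)}_{\nu\nu'}(y)=\big(\psi^{(N-k)}_{\nu'},\psi^{(N-k+1)}_\nu(y,\cdot)\big),\qquad y\in\RR^3,\quad 1\leq k\leq N.
\]
A product of them is a matrix product in the indices $\nu$ and a tensor product in the spins.

\begin{theorem}[\textbf{Factorization}]\label{factor}
Let Assumption \ref{A3} hold and let $\psi$ be a bound state. There is $\eps>0$ such that, for every $\theta<1$, the function
\[
\exp\Big(\theta\sum_{k}\kappa_k|x_k|+\theta\eps\min_{k<N}(|x_k|-|x_{k+1}|)\Big)\Big(\psi(x)-\phi^{(1)}(x_1)\cdots\phi^{(N)}(x_N)\Big)
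\]
is square integrable on the sector $|x_1|\geq\dots\geq|x_N|$.
\end{theorem}

\begin{proof}
For $N=1$ we have $\psi=\phi^{(1)}$, so let $N\geq2$. For a Lipschitz function $f\geq0$ we write $u=O_\pm(e^{-f})$ if $\sup_n\|e^{\theta(f\wedge n)}u\|_\pm<\infty$ for all $\theta<1$. This property passes from $f$ to any smaller non-negative Lipschitz function.

Put $f_0=\sum_k\kappa_kr_k$. Let $r_2'\geq\dots\geq r_N'$ be the ordered moduli of $x_2,\dots,x_N$, and $f'=\sum_{k\geq2}\kappa_kr_k'$. By Theorems \ref{upper} and \ref{atoms},
\[
\psi=O_+(e^{-f_0}),\qquad \psi^{(N-1)}_\nu=O_+(e^{-f'}).
\]
Let $P_j$ be the ground state projection of the ion formed by the particles other than $j$, and $\gamma>0$ the spectral gap above $E_{N-1}$. Since $f_0\geq\kappa_1\sum_j|x_j|$,
\begin{equation}\label{P1}
P_1\psi=\sum_\nu\phi^{(1)}_\nu\otimes\psi^{(N-1)}_\nu=O_+(e^{-\kappa_1|x_1|-f'}).
\end{equation}
Choose $0<\eps\leq\min\{\mu,\kappa_1,(\kappa_2-\kappa_1)/2\}$ with $\Psi_m(\kappa_1+\eps)<I_1+\gamma$. Put
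\[
b=(\kappa_1+\eps,\kappa_2-\eps,\kappa_3,\dots,\kappa_N),\qquad F_b=f_0+\eps(r_1-r_2).
\]
The sequence $b$ is non-decreasing, so the formula for $F_b$ as a minimum gives
\begin{equation}\label{Fb}
F_b\leq(\kappa_1+\eps)|x_1|+f'-\eps r_2' .
\end{equation}
We will show that $u=\psi-\sum_jP_j\psi$, which belongs to $\HH_{\amax}$, is $O_+(e^{-F_b})$.

\step1 $(H-E)u=O_-(e^{-F_b})$.

Let $\beta$ be the partition in which only particle $1$ is separated from $0$. Put
\[
U=H-H_\beta=\Ve(x_1)+\sum_{j\geq2}\Vi(x_1-x_j).
\]
Since $(H_\beta-E)\psi=-U\psi$ and $P_1$ commutes with $H_\beta$,
\[
(H-E)P_1\psi=UP_1\psi-P_1U\psi .
\]
Each term of $U$ maps $\QQ$ to $\QQ^*$ and gains a factor $e^{-\mu|x_1|}$ or $e^{-\mu|x_1-x_j|}$. We have $\mu|x_1-x_j|\geq\eps(|x_1|-|x_j|)$. By \eqref{P1} and \eqref{Fb} it follows that $UP_1\psi=O_-(e^{-F_b})$. The same inequality and $f_0\geq\kappa_1\sum_j|x_j|$ give
\begin{equation}\label{Upsi}
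U\psi=O_-(e^{-(\kappa_1+\eps)|x_1|}).
\end{equation}
Hence $P_1U\psi=O_-(e^{-(\kappa_1+\eps)|x_1|-f'})$, which suffices by \eqref{Fb}. The terms $P_j\psi$ are treated by symmetry.

\step2 For every $L$ and $\theta<1$, $e^{\theta F_b}u$ is square integrable on $\TT_\beta(L)$.

The vector $v=(1-P_1)\psi$ solves $(H_\beta-E)v=-(1-P_1)U\psi$. On the range of $1-P_1$ in $\HH_\beta$ we have $H_\beta-E\geq I_1+\gamma$. The weight $F=\theta(\kappa_1+\eps)(|x_1|\wedge n)$ preserves this range. By Lemma \ref{weights}(1) and \eqref{Upsi},
\[
\big(I_1+\gamma-\Psi_m(\kappa_1+\eps)\big)\|e^Fv\|^2\leq C\|e^Fv\|_+,
\]
uniformly in $n$. With \eqref{garding} we obtain $v=O_+(e^{-(\kappa_1+\eps)|x_1|})$. For $j\geq2$, \eqref{P1} with the particles relabelled gives $P_j\psi=O_+(e^{-\kappa_2|x_1|})$. As $F_b\leq(\kappa_1+\eps)|x_1|+C$ on $\TT_\beta(L)$, the claim follows.

\step3 Conclusion.

Let $\BB$ consist of the partitions with at most $N-2$ particles in the cluster of $0$. They are good for the norms $\ell^0_\alpha$, and $\BB$ is closed under refinement. By convexity
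\[
\Psi_m(\kappa_1+\eps)+\Psi_m(\kappa_2-\eps)\leq I_1+I_2 .
\]
So \eqref{calib} shows that $\theta(F_b\wedge n)\in\FF_\alpha(\theta)$ for every $\alpha\in\BB$. The partitions outside $\BB$ are $\amax$ and the permutations of $\beta$. Lemma \ref{tubes} and Steps 1 and 2 now give $u=O_+(e^{-F_b})$.

On the sector, the decay exponent of $P_j\psi$ given by \eqref{P1} exceeds $f_0$ by
\[
\sum_{k<j}(\kappa_{k+1}-\kappa_k)(|x_k|-|x_j|)\geq\eps(|x_1|-|x_2|),\qquad j\geq2.
\]
Hence $e^{\theta F_b}(\psi-P_1\psi)$ is square integrable on the sector. The theorem follows by induction on $N$, applied to the vectors $\psi^{(N-1)}_\nu$ in \eqref{P1}.
\end{proof}

\begin{corollary}[\textbf{Asymptotic formula}]\label{asym}
Let Assumption \ref{A3} hold with $a=0$. There are real analytic matrix functions $A^{(k)}$ on $S^2$ such that, for $|z_1|>\dots>|z_N|>0$ and $x\in Q_{rz}$,
\[
\psi(x)=\prod_{k=1}^N\frac{e^{-\kappa_k|x_k|}}{|x_k|}\,\Big(A^{(1)}(\hat z_1)\cdots A^{(N)}(\hat z_N)+o(1)\Big),\qquad r\to\infty.
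\]
Here $\hat z_k=z_k/|z_k|$, and the error is measured in $L^2(Q_{rz})$. In particular, unless the product of the $A^{(k)}$ vanishes identically, the rate of $\psi$ is $\sum_k\kappa_kr_k$ in almost every direction.
\end{corollary}

\begin{proof}
Projecting the eigenvalue equation on the ground states of the ion gives
\[
\big(\sqrt{p^2+m^2}-m+I_k\big)\phi^{(k)}=-s^{(k)}.
\]
By \eqref{Upsi}, $e^{b|y|}s^{(k)}\in H^{-1/2}$ for some $b\in(\kappa_k,m)$. We use the identity
\[
\frac1{\sqrt{p^2+m^2}-m+I_k}=\frac{2(m-I_k)}{p^2+\kappa_k^2}+\frac1{\sqrt{p^2+m^2}+m-I_k}.
\]
By Lemma \ref{weights}(1), the second term preserves decay at the rate $b$. The first is convolution with $(m-I_k)e^{-\kappa_k|y|}/(2\pi|y|)$. Decompose $s^{(k)}$ by a smooth partition of unity at unit scale and use dominated convergence. We get $\phi^{(k)}(y)=|y|^{-1}e^{-\kappa_k|y|}(A^{(k)}(\hat y)+o(1))$ in the local $L^2$ sense, where
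\begin{equation}\label{amp}
A^{(k)}(e)=-\frac{m-I_k}{2\pi}\int_{\RR^3}\exp(\kappa_k\,e\cdot y)\,s^{(k)}(y)\,dy,\qquad e\in S^2 .
\end{equation}
Taking $\theta$ close to $1$ shows that on $Q_{rz}$ the remainder in Theorem \ref{factor} is exponentially smaller than $e^{-\sum\kappa_k|x_k|}$.
\end{proof}

The product can vanish by a selection rule, for instance when the total spins of $\psi$ and of the ground states of the ion differ by more than $1/2$. We close by showing that it does not always vanish, so that Theorem \ref{upper} cannot be improved for fermions.

\begin{proposition}\label{example}
Let $V_0$ be a bounded Hermitian $2\times2$ potential with compact support, such that the lowest $N$ eigenvalues of $-\frac12\Delta+V_0$ are negative and simple. Let $W_0\geq0$ be bounded and even, with compact support. Consider $N$ fermions with $a=0$, $\Ve=V_0/m$ and $\Vi=\lambda W_0$. If $m$ is large and $0\leq\lambda<\lambda_0(m)$, then Assumption \ref{A3} holds for the ground state, and $A^{(1)}\cdots A^{(N)}\not\equiv0$.
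\end{proposition}

For $V_0$ one can take $N$ distant wells of different depths, each binding one state with spin up.

\begin{proof}
Let $\phi$ be an eigenfunction of $-\frac12\Delta+V_0$ with eigenvalue $-\kappa^2/2$. The function $e\mapsto\int\exp(\kappa e\cdot y)V_0\phi\,dy$ is not identically zero on $S^2$. Otherwise, expansion in spherical harmonics shows that $\phi$ vanishes outside a ball, contrary to unique continuation.

As $m\to\infty$, the operator $m(\sqrt{p^2+m^2}-m)+V_0$ converges to $-\frac12\Delta+V_0$ in norm resolvent sense. For $\lambda=0$ the ground states are Slater determinants, and the Dyson orbitals are non-zero multiples of the lowest $N$ one-particle eigenfunctions. By \eqref{amp}, the assertion holds for $\lambda=0$ and large $m$.

Fix such an $m$. The ground states of the atom and its ions, and their energies, depend continuously on small $\lambda$. Each $s^{(k)}$ is the sum of $\Ve\phi^{(k)}$, which is continuous in $\lambda$ and has fixed compact support, and a term linear in $\lambda W_0(x_1-x_j)\psi^{(N-k+1)}$.

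To control the latter, apply Lemma \ref{tubes} for the Hamiltonian with $\lambda=0$ to the perturbed ground state, with $\theta=3/4$. The term containing $f$ is absorbed for small $\lambda$. So the weighted bound of Theorem \ref{upper}, with the unperturbed $\rho_0$, holds uniformly in $\lambda$. On the support of $W_0(x_1-x_j)$ we have $\frac34\rho_0\geq\frac32\kappa_k|x_1|-C$, by \eqref{explicit}. Hence this term contributes $O(\lambda)$ to \eqref{amp}. Each $A^{(k)}$ is therefore continuous at $\lambda=0$, and the proof is complete.
\end{proof}

\end{document}
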